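\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large \bf Extracting $\beta$ from $B\to D^{(*)}\bar D^{(*)}K$\\[2mm]
without a hadronic model}

\bigskip\bigskip
{\Large Abstract}

\medskip
\parbox[t]{\textwidth}{
Existing methods for obtaining $\sin2\beta$ and $\cos2\beta$ from
$B^0\to D^{(*)}\bar D^{(*)}K_S$ rely on a model of the three-body amplitude and
on resonant strong phases. We show that quantum correlations of a
$D^0\bar D^0$ pair can replace the model. In
$B^0\to D^{(*)0}\bar D^{(*)0}K_S$, $\sin^22\beta$ and $\cos^22\beta$ are
separately equal to ratios of $2\times2$ determinants of measured coefficients,
for bins of any size and with no hadronic input from either $B$ or $D$ decays.
One known sign from charm decays then fixes $\beta$ modulo $\pi$. If the charm
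phases are used as input, $\cos2\beta$ can be measured even when the $B$ decay
amplitude is real. For $B^0\to D^{(*)+}D^{(*)-}K_S$, the dilution factor and the
coefficient of $\cos2\beta$, including its sign, can be measured in the isospin
limit from time-integrated $B^+\to D^{(*)0}\bar D^{(*)0}K^+$ yields.}
\end{center}

\section{Introduction}

Mixing-induced CP violation in $B^0\to J/\psi K_S$ and related $b\to c\bar cs$
decays gives the world average (as quoted in Ref.~\cite{Li})
\begin{equation}
\sin2\beta=0.710\pm0.011 .
\end{equation}
The cosine is much less well known. The value
$\cos2\beta=0.91\pm0.22\pm0.09\pm0.07$ \cite{BaBarBelle} comes from a different
transition, $b\to c\bar ud$.

Charles {\it et al.} \cite{Charles} and Browder {\it et al.} \cite{BDOP}
proposed to obtain both functions in $b\to c\bar cs$ from
$B^0\to D^{(*)+}D^{(*)-}K_S$. The coefficients of $\sin2\beta$ and $\cos2\beta$
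are taken there from Breit--Wigner amplitudes or from heavy hadron chiral
perturbation theory. Datta \cite{Datta} observed that the resonant phase needed
for $\cos2\beta$ is lost if the p-wave $c\bar s$ mesons are the $D_s(2317)$ and
$D_s(2460)$, which lie below threshold. BaBar \cite{BaBar06} and Belle
\cite{Belle07} have since measured the time dependence, but could report only
products of $\sin2\beta$ and $\cos2\beta$ with unknown hadronic factors.

Binned methods that need no amplitude model do exist for $b\to c\bar ud$. They
use the phases of $D\to K_S\pi^+\pi^-$, following Refs.~\cite{GGSZ,BGK}. The
closest to the present work is that of Bondar, Kuzmin and Vorobyev for
$B^0\to D\pi^+\pi^-$ \cite{BKV}, recently optimized in Ref.~\cite{Li}. It takes
the charm parameters as input. As its authors point out, it also cannot treat
$\sin2\beta$ and $\cos2\beta$ as independent, because a common factor can be
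absorbed into the hadronic parameters.

We give a binned method for $b\to c\bar cs$ that determines the two functions
independently and needs only one sign from outside. It applies when both charmed
mesons are neutral (Sec.~2). With isospin and the measured charm parameters, the
same correlations supply the unknown factors in the charged modes (Sec.~3) and
they give new tests of direct CP violation (Sec.~4).

Two further ingredients are borrowed. Naik \cite{Naik} noted that decays to CP
eigenstates select the charge conjugation parity of the pair in
$B\to D^0\bar D^0K$, and suggested using this in amplitude analyses. That the
interference of CP-even and CP-odd amplitudes carries $\cos2\beta$ is familiar
from $B\to J/\psi K^*$ \cite{DQSTL,DDF}. To our knowledge, the extraction
formulas below and the calibration of the charged modes are new.

\section{$\beta$ from $B^0\to D^{(*)0}\bar D^{(*)0}K_S$}

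As in Refs.~\cite{BDOP,Datta}, we neglect the amplitude proportional to
$V_{ub}V_{us}^*$ and the $B^0$ width difference, and treat the $D^*$ as narrow.
We also neglect CP violation in charm and in kaons, and take $|q/p|=1$ in $B^0$
mixing. Nothing is assumed about the form of the hadronic amplitudes.

We label the charmed mesons 1 and 2 without reference to flavour. In $D^*D$,
meson 1 is the vector. Otherwise it is the meson with the smaller invariant mass
with the kaon. Let $x$ denote the Dalitz plot position. At each $x$ and for each
polarization there are two flavour states: $|c\bar c\rangle$, in which meson 1
contains the $c$ quark, and $|\bar cc\rangle=C|c\bar c\rangle$. Define
\begin{equation}
|\pm\rangle=\frac{|c\bar c\rangle\pm|\bar cc\rangle}{\sqrt2},\qquad
a_\pm=A(B^0\to|\pm\rangle K_S),\qquad
\bar a_\pm=A(\bar B^0\to|\pm\rangle K_S).
\end{equation}

Work in the $B$ rest frame and let $\hat n$ be normal to the decay plane.
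Quantize each $D^*$ in linear polarizations, one along $\hat n$ and two in the
plane. Consider CP followed by a rotation through $\pi$ about $\hat n$. On the
spinless $B$ this acts as CP. On the final state it restores all three momenta,
and $|\pm\rangle K_S$ is an eigenstate with eigenvalue $\pm r$, where
$r=r_1r_2$. Here $r_i=+1$ for a vector polarized in the plane, and $r_i=-1$ for
a vector polarized along $\hat n$ or for a pseudoscalar. In the convention in
which the mixing factor is $e^{-2i\beta}$, it follows that
\begin{equation}
\bar a_\pm=\pm\, r\,a_\pm .
\label{cp}
\end{equation}
For example, $\psi(3770)K_S\to D\bar DK_S$ has $C=-1$ and $r=+1$, so it is
CP-odd, as it should be.

The two values of $r$ can be separated by transversity moments \cite{DQSTL}. Let
$\hat k$ be the direction of the pion or photon in the $D^*$ rest frame, and let
$\cos\theta=\hat k\cdot\hat n$. The decay matrices in the polarization indices
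are $\frac{3}{4\pi}\hat k_l\hat k_m$ for a pion and
$\frac{3}{8\pi}(\delta_{lm}-\hat k_l\hat k_m)$ for a photon. For polarization
along $\hat n$ and in the plane, they give $\langle\cos^2\theta\rangle=3/5$ and
$1/5$ for a pion, and $1/5$ and $2/5$ for a photon. Take the weights
\begin{equation}
W=2-5\cos^2\theta\quad(\mbox{pion}),\qquad
W=10\cos^2\theta-3\quad(\mbox{photon}),
\end{equation}
and $W=-1$ for a pseudoscalar. The weighted angular integral of the decay matrix
is then diagonal, with entries $r_i$. Weighting events by $(1+rW_1W_2)/2$
therefore gives the incoherent sum over polarizations with a chosen $r$. By a
{\it cell} $j$ we mean a region of the Dalitz plot together with a value $r_j$.

Now let the two neutral $D$ mesons decay to $f_1$ and $f_2$, and write $A_f$ and
$\bar A_f$ for the $D^0$ and $\bar D^0$ decay amplitudes. The states
$|\pm\rangle$ decay with amplitudes
\begin{equation}
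u_\pm=\frac{A_{f_1}\bar A_{f_2}\pm\bar A_{f_1}A_{f_2}}{\sqrt2}.
\label{u}
\end{equation}
The $D^*$ decays conserve $C$, so each photon reverses the $C$ parity of the
pair \cite{BG}. When the number of photons is odd, the definitions of $u_+$ and
$u_-$ are to be interchanged. Charm mixing is included exactly by counting the
$D$ decay time among the variables that specify $f$.

Put $\alpha_\pm=a_\pm u_\pm$. By Eq.~(\ref{cp}), the amplitudes for the whole
chain are
\begin{equation}
a=\alpha_++\alpha_-,\qquad \bar a=r(\alpha_+-\alpha_-).
\end{equation}
A meson tagged as $B^0$ at $t=0$ has amplitude
$a\cos(\Delta m\,t/2)+ie^{-2i\beta}\bar a\sin(\Delta m\,t/2)$. For a $\bar B^0$,
exchange $a\leftrightarrow\bar a$ and reverse the sign of $\beta$. With $q=+1$
for $B^0$ and $q=-1$ for $\bar B^0$, and omitting the exponential decay factor,
the rate is
\begin{equation}
\Gamma_q=\tfrac12\left(|a|^2+|\bar a|^2\right)
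+\tfrac q2\left(|a|^2-|\bar a|^2\right)\cos\Delta m\,t
-q\im\!\left(e^{-2i\beta}\bar aa^*\right)\sin\Delta m\,t .
\end{equation}
The three combinations that appear are
\begin{eqnarray}
|a|^2+|\bar a|^2&=&2\left(|\alpha_+|^2+|\alpha_-|^2\right),\nonumber\\
|a|^2-|\bar a|^2&=&4\re(\alpha_+\alpha_-^*),\\
\bar aa^*&=&r\left[|\alpha_+|^2-|\alpha_-|^2+2i\im(\alpha_+\alpha_-^*)\right].
\nonumber
\end{eqnarray}

Each term is a function of $x$ times a function of $(f_1,f_2)$, so the integrals
factorize. Call a set $T$ of final states $(f_1,f_2)$ a {\it charm tag}, and
define
\begin{equation}
\begin{array}{lll}
E_j=\int_j|a_+|^2,\quad & O_j=\int_j|a_-|^2,\quad & Z_j=\int_ja_+a_-^*,\\[2mm]
e_T=\int_T|u_+|^2, & o_T=\int_T|u_-|^2, & z_T=\int_Tu_+u_-^*,
\end{array}
\end{equation}
where $\int_j$ includes the sum over polarizations. The rate in cell $j$ with
tag $T$ is
\begin{equation}
\Gamma_q(t)=U_{jT}+qX_{jT}\cos\Delta m\,t
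+qr_j\,(V_{jT}-Y_{jT})\sin\Delta m\,t ,
\label{rate}
\end{equation}
with
\begin{equation}
\begin{array}{ll}
U_{jT}=E_je_T+O_jo_T,\qquad & V_{jT}=\sin2\beta\,(E_je_T-O_jo_T),\\[2mm]
X_{jT}=2\re(Z_jz_T), & Y_{jT}=2\cos2\beta\,\im(Z_jz_T).
\end{array}
\label{UVXY}
\end{equation}
Let $\bar T$ be the CP image of $T$. Conjugating $f_1$ and $f_2$ exchanges $A$
and $\bar A$ up to a common phase, so $u_\pm\to\pm u_\pm$ up to a common phase.
Hence $e$ and $o$ are unchanged and $z_{\bar T}=-z_T$. Thus $U$ and $V$ are even
under $T\to\bar T$, while $X$ and $Y$ are odd, and all four are separately
measurable.

Choose two cells $j,j'$ and two tags $T,T'$, and regard $U,V,X,Y$ as $2\times2$
matrices. Introduce
\begin{eqnarray*}
&&M=\begin{pmatrix}E_j&O_j\\E_{j'}&O_{j'}\end{pmatrix},\qquad
m=\begin{pmatrix}e_T&e_{T'}\\o_T&o_{T'}\end{pmatrix},\\
&&\tilde M=\begin{pmatrix}\re Z_j&\im Z_j\\ \re Z_{j'}&\im Z_{j'}\end{pmatrix},
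\qquad
\tilde m=\begin{pmatrix}\re z_T&\re z_{T'}\\ \im z_T&\im z_{T'}\end{pmatrix}.
\end{eqnarray*}
In terms of Pauli matrices, Eq.~(\ref{UVXY}) reads
\begin{equation}
U=Mm,\quad V=\sin2\beta\,M\sigma_3m,\quad
X=2\tilde M\sigma_3\tilde m,\quad Y=2\cos2\beta\,\tilde M\sigma_1\tilde m .
\end{equation}
Since $\det\sigma_1=\det\sigma_3=-1$, we obtain our main result,
\begin{equation}
\boxed{\ \sin^22\beta=-\frac{\det V}{\det U},\qquad
\cos^22\beta=\frac{\det Y}{\det X}\ }
\label{main}
\end{equation}
Every hadronic quantity of the $B$ and $D$ decays has cancelled, whatever the
size of the cells and tags.

The denominators are themselves measured. The first is non-zero when the two
cells have different C-even fractions and $e_To_{T'}\ne e_{T'}o_T$. The second
is
\begin{equation}
\det X=-4\im(Z_j^*Z_{j'})\,\im(z_T^*z_{T'}).
\end{equation}
Different cells and tags may be used in the two ratios.

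Suitable tags exist. For a set of final states of one $D$ meson, let
$K=\int|A|^2$, $\bar K=\int|\bar A|^2$ and $\zeta=\int A\bar A^*$. For a product
of two such sets, Eq.~(\ref{u}) gives
\begin{eqnarray}
e,\,o&=&\tfrac12(K_1\bar K_2+\bar K_1K_2)\pm\re(\zeta_1^*\zeta_2),\nonumber\\
z&=&\tfrac12(K_1\bar K_2-\bar K_1K_2)+i\im(\zeta_1^*\zeta_2).
\label{tags}
\end{eqnarray}
Two CP eigenstates have $o=0$ if their CP parities are equal, and $e=0$ if they
are opposite. A flavour-specific pair with meson 1 a $D^0$ has $e=o=z>0$. For a
bin of $K_S\pi^+\pi^-$ one has $\zeta=\sqrt{K\bar K}\,(c_i+is_i)$, where $c_i$
and $s_i$ are the measured averages of the cosine and sine of $\arg(A/\bar A)$
\cite{GGSZ,BESIII}. Pairing such a bin with a CP-even state gives
$\im z\propto s_i$, which is non-zero.

It remains to fix the signs. A tag with $o=0$ gives $V/U=\sin2\beta$, and a tag
with $e=0$ gives $V/U=-\sin2\beta$. At least one of these has a non-zero rate in
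any populated cell, so $\sin2\beta$ is determined with its sign and with no
dilution. For the cosine, take a single cell and denote the quantities for tag
$T'$ by primes. From Eq.~(\ref{UVXY}),
\begin{equation}
XY'-X'Y=4\cos2\beta\;|Z|^2\,\im(z^*z').
\label{sign}
\end{equation}
The sign of $\cos2\beta$ therefore follows from the sign of $\im(z^*z')$. For
the tags just described this is the sign of a single $s_i$.

This one sign cannot be dispensed with. Complex conjugating all decay amplitudes
while replacing $\beta$ by $\pi/2-\beta$ leaves Eq.~(\ref{UVXY}) unchanged, so
no analysis of these rates with unknown amplitudes can do without it. It is the
same discrete input that is used in every binned analysis of
$D\to K_S\pi^+\pi^-$, where it is fixed by the direction of phase motion across
the resonances in that decay.

The second ratio in Eq.~(\ref{main}) needs two cells in which $Z$ has different
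phases. If we use the measured values of $z$ and $z'$, even this is unnecessary.
Write $X=Zz+Z^*z^*$ and $Y=-i\cos2\beta\,(Zz-Z^*z^*)$. Then
\begin{eqnarray*}
zX'-z'X&=&Z^*(zz'^*-z'z^*),\\
zY'-z'Y&=&i\cos2\beta\;Z^*(zz'^*-z'z^*),
\end{eqnarray*}
so that
\begin{equation}
\cos2\beta=\frac{zY'-z'Y}{i\,(zX'-z'X)} .
\label{cos}
\end{equation}
The denominator has modulus $2|Z|\,|\im(z^*z')|$, which does not depend on the
phase of $Z$. Conversely, if $Z_j=0$ in every cell, Eq.~(\ref{rate}) depends on
$\beta$ only through $\sin2\beta$. Hence {\it the rates resolve the ambiguity
$\beta\to\pi/2-\beta$ if and only if $Z_j\neq0$ in some cell}. In terms of the
flavour amplitudes,
\begin{equation}
2\re Z_j=\int_j\left(|a_{c\bar c}|^2-|a_{\bar cc}|^2\right).
\label{asym}
\end{equation}
Any asymmetry of the Dalitz plot under exchange of charm and anticharm is
therefore sufficient. The $B$ decay amplitude may be real, and no resonance is
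required.

Two experimental effects also cancel. Suppose that, after correction of the
$D^*$ angular acceptance, the efficiency is a function of $x$ times a
CP-symmetric function of $(f_1,f_2)$. It is then absorbed into $E,O,Z$ and
$e,o,z$, and Eq.~(\ref{main}) is unchanged. A common $B$ mistag dilution
multiplies $V$, $X$ and $Y$ by the same factor, and drops out of both formulas
for the cosine.

\section{The $D_{sJ}$ resonances and the charged modes}

The $D_{sJ}$ states play no part in the preceding section, since a charged
$c\bar s$ meson cannot decay to $D^{(*)0}K^0$. There is nevertheless evidence
that $Z\ne0$. Isospin relates those modes to $B^+\to D^{(*)+}D^{(*)-}K^+$. There
LHCb finds structure in $D^-K^+$ with no counterpart in $D^+K^+$ \cite{LHCb20},
and different spectra in $D^{*+}D^-K^+$ and $D^{*-}D^+K^+$ \cite{LHCb24}. Both
are asymmetries of the kind in Eq.~(\ref{asym}).

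We now turn to $B^0\to D^{(*)+}D^{(*)-}K_S$, where the $D_{sJ}$ states do
matter. Equations (\ref{cp}) and (\ref{rate}) still hold, but the electric
charges reveal the flavour. The only tags are $e=o=z=1/2$, for positive meson 1,
and its conjugate. In each cell
\begin{equation}
U=\frac{E+O}{2},\quad V=\frac{E-O}{2}\sin2\beta,\quad
X=\re Z,\quad Y=\im Z\,\cos2\beta .
\label{charged}
\end{equation}
For $D^{*+}D^{*-}K_S$, the half-plane integrals and the dilution factor
${\cal D}$ of Refs.~\cite{BDOP,Datta} are the sums over cells
\begin{eqnarray}
&&J_0=\sum_j(E_j+O_j),\qquad J_c=2\sum_j\re Z_j,\qquad
{\cal D}=\frac{2J_{s1}}{J_0},\nonumber\\
&&J_{s1}=\frac12\sum_jr_j(E_j-O_j),\qquad J_{s2}=\sum_jr_j\im Z_j .
\label{J}
\end{eqnarray}

These binned rates do not by themselves determine $\beta$. For
$\sin2\beta\cos2\beta\neq0$, the Cauchy--Schwarz inequality $|Z|^2\le EO$ is
equivalent to
\begin{equation}
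\frac{V^2}{\sin^22\beta}+\frac{Y^2}{\cos^22\beta}\le U^2-X^2 .
\label{bound}
\end{equation}
Conversely, take any angle that satisfies Eq.~(\ref{bound}) in every cell and
solve Eq.~(\ref{charged}) for $E,O,Z$. In each cell these form a non-negative
$2\times2$ matrix, which is the Gram matrix of some pair of functions $a_\pm$.
That angle therefore reproduces the data. Generically a whole interval of
$\sin^22\beta$ is allowed, with either sign of $\sin2\beta$ and of $\cos2\beta$.

The same inequality says that the vector
$\big(r(E-O),\,2\re Z,\,2r\im Z\big)$ has length at most $E+O$. Summing over
cells gives ${\cal D}^2\le1-(J_c/J_0)^2$. The measured values are
$J_c/J_0=0.76\pm0.18\pm0.07$ \cite{BaBar06} and
$0.60^{+0.25}_{-0.28}\pm0.08$ \cite{Belle07}. Their central values imply
$|{\cal D}|\le0.65$ and $0.80$. So the dilution appears to be substantial even
though the $D_s(2317)$ and $D_s(2460)$ are below threshold.

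The missing quantities can be measured in charged $B$ decays. The
$b\to c\bar cs$ Hamiltonian is an isoscalar \cite{LS,Zito}. The isospin rotation
$e^{i\pi I_2}$, which exchanges $u$ and $d$, commutes with it and with $C$. In
the isospin limit, therefore,
\begin{equation}
a_\pm(B^0\to D^{(*)+}D^{(*)-}K^0)=\eta\;a_\pm(B^+\to D^{(*)0}\bar D^{(*)0}K^+)
\label{iso}
\end{equation}
at every $x$ and for every polarization, with one phase $\eta$ common to $a_+$
and $a_-$. On the right the charmed mesons are neutral, so all charm tags are
available. Integrating $|\alpha_++\alpha_-|^2$ gives the $B^+$ yields
\begin{equation}
N_{jT}=E_je_T+O_jo_T+2\re(Z_jz_T),
\label{Bplus}
\end{equation}
up to an overall normalization. Neither $B$ flavour tagging nor a decay time
measurement is involved.

In a given cell put $S=(N_T+N_{\bar T})/2$ and $R=(N_T-N_{\bar T})/2$, and take
the tag parameters from Eq.~(\ref{tags}). Two tags give
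\begin{equation}
E=\frac{o'S-oS'}{eo'-e'o},\qquad O=\frac{eS'-e'S}{eo'-e'o},\qquad
Z=\frac{z^*R'-z'^*R}{2i\im(z^*z')} .
\label{calib}
\end{equation}
The pair used for $Z$ need not be the pair used for $E$ and $O$. Every ratio of
the quantities in Eq.~(\ref{J}) is now measured, including ${\cal D}$ and the
sign of $J_{s2}$. Combining Eq.~(\ref{calib}) with the $B^0$ coefficients of
Eq.~(\ref{charged}) gives
\begin{equation}
\sin2\beta=\frac VU\,\frac{E+O}{E-O},\qquad
\cos2\beta=\frac YU\,\frac{E+O}{2\im Z}.
\label{final}
\end{equation}
In these modes the cosine still requires $\im Z\neq0$ in some cell. But the
phase may have any origin, and it is measured instead of calculated.

The dilution factor of $D^+D^-K_S$ takes a particularly simple form. Let $+$
denote a CP-even $D$ decay with $K=\bar K=g$. Let $f$ denote a flavour-specific
decay of rate $h$, summed over the two flavours. Equations (\ref{tags}) and
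(\ref{Bplus}) give $N_{++}=2g^2E$, $N_{ff}=h^2(E+O)$ and
$N_{+f}=N_{f+}=gh(E+O)$. Hence
\begin{equation}
{\cal D}=\frac{E-O}{E+O}=\frac{N_{++}N_{ff}}{N_{+f}N_{f+}}-1 ,
\end{equation}
a ratio of four $B^+\to D^0\bar D^0K^+$ yields in which the $D$ branching
fractions cancel. If $K\pi$ is used for $f$, its doubly Cabibbo-suppressed
amplitude must be included through Eq.~(\ref{tags}).

Unlike Eq.~(\ref{main}), Eq.~(\ref{final}) is subject to isospin breaking, whose
effect can be bounded. Let $\psi$ and $\psi'$ be the vectors $(a_+,a_-)$ of the
two decays in Eq.~(\ref{iso}), each normalized to one in the cell. Suppose that
$\|\psi-\psi'\|\le\epsilon$ after removing a common phase, which may depend on
$x$. The quantities $E-O$, $2\re Z$ and $2\im Z$, divided by $E+O$, are up to
sign expectation values of Pauli matrices. Each therefore differs between the
two decays by at most
\begin{equation}
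\|\psi-\psi'\|\,\big(\|\psi\|+\|\psi'\|\big)\le2\epsilon .
\end{equation}
We do not calculate $\epsilon$. It can be large near the $D^{(*)}\bar D^{(*)}$
thresholds, and those regions should be excluded. Elsewhere there is a direct
check, since $2\re Z/(E+O)$ is measured in both decays.

The cost of both methods is statistical. The branching fraction of
$B^+\to D^{*0}\bar D^{*0}K^+$ is about $1\%$, and those of the neutral modes of
Sec.~2 add up to roughly $0.4\%$ \cite{BaBar11}. The most informative tags need
both $D$ mesons in self-conjugate final states, which keeps of order $1\%$ of
the decays or less. The $D^*$ weights add further variance. We have made no
detector study. We expect that the full Belle~II or upgraded LHCb samples will
be needed, and that the precision on $\sin2\beta$ will not approach that of
$J/\psi K_S$.

\section{New Physics}

A new $b\to s$ interaction could affect the three-body modes differently from
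$J/\psi K_S$ \cite{Datta}. A phase common to all amplitudes, or a new phase in
mixing, shifts the value of $2\beta$ extracted above. There is also a test
internal to the neutral modes. Because the two ratios in Eq.~(\ref{main}) are
measured independently, a single weak phase requires
\begin{equation}
\frac{\det Y}{\det X}-\frac{\det V}{\det U}=1 .
\end{equation}

Charged $B$ decays give a further test, which does not use isospin. Write the
$B^+$ amplitudes as a two-component vector $a=(a_+,a_-)^T$, and the $B^-$
amplitudes as $\pm r\,b_\pm$. With a second weak phase $\phi$,
\begin{equation}
a=v+e^{i\phi}w,\qquad b=v+e^{-i\phi}w ,
\end{equation}
where $v$ and $w$ contain only strong phases. The $B^-$ yields have the form of
Eq.~(\ref{Bplus}) with $E,O,Z$ replaced by $\bar E,\bar O,-\bar Z$, where the
barred quantities are built from $b$. Equation (\ref{calib}) then determines
both matrices $\rho=\int_jaa^\dagger$ and $\bar\rho=\int_jbb^\dagger$. Their
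difference is
\begin{equation}
\rho-\bar\rho=2i\sin\phi\int_j\left(wv^\dagger-vw^\dagger\right).
\label{rho}
\end{equation}

Flavour-specific $D$ decays see only $E+O$ and $\re Z$, whose CP asymmetries
vanish when $v$ and $w$ are real. The correlated tags add the asymmetries in
$E-O$ and $\im Z$. The latter is
\begin{equation}
\im(Z-\bar Z)=2\sin\phi\;\re\int_j\left(w_+v_-^*-v_+w_-^*\right),
\end{equation}
which survives without any strong phase, as do the analogous angular asymmetries
in decays to two vector mesons \cite{Sinha}. In particular, if the C-even and
C-odd amplitudes carry weak phases $\phi_+$ and $\phi_-$, then
\begin{equation}
Z/\bar Z=e^{2i(\phi_+-\phi_-)} ,
\end{equation}
with no hadronic uncertainty.

For $D^0\bar D^0K^+$ we can say exactly what escapes this test. If
$\sin\phi\ne0$, Eq.~(\ref{rho}) vanishes for all cells only when
$wv^\dagger=vw^\dagger$ at almost every $x$. Where $v\ne0$, multiplying by $v$
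gives $w=\kappa v$, and substituting back shows that $\kappa$ is real. A new
amplitude is thus invisible only if it is, point by point, a real multiple of
the leading one. The Standard Model contributes to Eq.~(\ref{rho}) through terms
suppressed by $|V_{ub}V_{us}/V_{cb}V_{cs}|\approx0.02$, which we do not attempt
to separate.

\section{Conclusion}

We have shown that $\sin2\beta$ and $\cos2\beta$ can be obtained from
$B\to D^{(*)}\bar D^{(*)}K$ without a model of the three-body amplitude. For
neutral charmed mesons their squares are the determinant ratios of
Eq.~(\ref{main}), and one sign from charm decays, which is unavoidable, fixes
$\beta$ modulo $\pi$. With the measured charm phases, any charm--anticharm
asymmetry of the Dalitz plot gives access to $\cos2\beta$, so a resonant
contribution is not needed. For charged charmed mesons, the dilution factor and
the coefficient of $\cos2\beta$ can be measured in $B^+$ decays, up to isospin
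breaking. Neither method depends on the nature or the masses of the $D_{sJ}$
states. The attainable precision remains to be established by an experimental
study.

\end{document}
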